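\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\makeatletter
\def\blfootnote{\gdef\@thefnmark{}\@footnotetext}
\makeatother

\begin{document}

\title{A Short Construction of Small Sets\\ with Large Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\blfootnote{\textit{Mathematics Subject Classification}: 11B13; 11P99}

\begin{abstract}
Haight showed that a set $A\subset\Z_q$ can satisfy $A-A=\Z_q$ while $kA$ has arbitrarily small density. In response to a question of Nathanson, Mili\'cevi\'c proved the same with $lA^2+kA$ in place of $kA$, for $l\le 3$. We give a short proof of Mili\'cevi\'c's theorem, whose tools are the Chinese remainder theorem and the pigeonhole principle. It also shows that the prime factors of $q$ may be drawn from any infinite set of primes.
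\end{abstract}

\section{Introduction}

How much does the size of a difference set tell us about other sets formed from the same elements? A classical inequality of Freiman and Pigaev~\cite{FP} gives $|A+A|\ge|A-A|^{3/4}$, and one might expect that if $A-A$ is the whole of $\Z_q$, the ring of integers modulo $q$, then a bounded number of copies of $A$ add up to most of it. This is false.

\begin{theorem}[Haight~\cite{Haight}, Ruzsa~\cite{Ruzsa}]
For all $k\in\mathbb{N}$ and $\epsilon>0$, some $\Z_q$ has a subset $A$ with $A-A=\Z_q$ and $|kA|<\epsilon q$.
\end{theorem}

Nathanson~\cite{Nathanson} carried Ruzsa's argument over to other groups and asked about polynomial analogues. Kravitz~\cite{Kravitz} has recently extended it to general sums of dilates. For quadratic polynomials, Mili\'cevi\'c~\cite{Mil} considered the sets
\[
lA^2+kA=\{u_1u_2+\dots+u_{2l-1}u_{2l}+v_1+\dots+v_k \colon u_i,v_j\in A\}
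\]
and showed that they too can be small when $l\le3$. The purpose of this paper is to give a simpler proof of his theorem, in the following form.

\begin{theorem}\label{main}
Let $l\in\{1,2,3\}$, $k\in\mathbb{N}_0$ and $\epsilon>0$, and let $\cP$ be an infinite set of primes. Then there are a product $q$ of distinct primes from $\cP$ and a set $A\subset\Z_q$ with
\[
A-A=\Z_q\qquad\text{and}\qquad|lA^2+kA|<\epsilon q.
\]
\end{theorem}

Taking $\cP$ to be the set of primes above a given bound yields \cite[Theorem 1.5]{Mil} in full. The original proof, which is the only earlier one we know, goes through a long list of cases. It uses Weyl's inequality, two probabilistic constructions, a computation across five prime moduli, the prime number theorem and the divergence of $\sum 1/p$. None of these is needed here, and we quote no result from the papers above.

\section{Overview of the Construction}

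Section 3 reduces the theorem to a statement about individual quadratic expressions. The reduction is due to Haight and Ruzsa, and in the polynomial setting to Mili\'cevi\'c \cite[Proposition 3.1]{Mil}. We include its proof. Each of the next three sections then contains one argument.

In Section 4 we treat all \emph{triangular} expressions at once. We make every term small under a single homomorphism $\Z_q\to\mathbb{R}/\Z$. For a product, it is enough that one factor behaves as a small integer and the other is sent very close to zero. Adding up the coordinates of $\Z_q$, and using one coordinate to steer each variable, is Mili\'cevi\'c's \emph{identification of coordinates}; he also lifts residues to integers to cancel a product in \cite[Section 6.2]{Mil}. Adding in $\mathbb{R}/\Z$ lets us use primes of very different sizes, and this is what allows one construction to replace most of his cases.

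In Section 5 we see that an expression which is not triangular contains a cycle of length two or three. With one exception, the cycle can be made constant. This step is a form of the affine maps solution in \cite[Lemma 4.6 and Section 6.2]{Mil}.

Section 6 deals with the exception, which is also the last case in \cite{Mil}. There it is handled by a random construction modulo two primes. We work modulo one prime and take one factor to be $1/h$, where $h$ comes from Dirichlet's pigeonhole argument. The expression then misses a fixed proportion of the residues.

\section{Ruzsa's Argument and Initial Steps}

Call $V\subset\Z_q^2$ a \emph{transversal} of $\Z_q$ if, for each $x\in\Z_q$, it contains exactly one pair $(a,b)$ with $b-a=x$. To construct one is to choose $a$ as a function of $x$. Translating a transversal, or exchanging its two coordinates, gives another transversal. The product of transversals of $\Z_q$ and $\Z_r$, with $q,r$ coprime, is a transversal of $\Z_{qr}$.

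An \emph{expression} in the \emph{letters} $a_1,b_1,\dots,a_n,b_n$ is a sum of at most three products of two letters and any number of single letters. Repetitions are allowed, and not every letter has to occur. We write $E(V_1,\dots,V_n)$ for the set of values of $E$ as each $(a_i,b_i)$ ranges over $V_i$.

We say that $E$ is \emph{sparse} if, for every $\epsilon>0$ and every infinite set of primes $\cP$, there are a product $q$ of distinct primes from $\cP$ and transversals $V_1,\dots,V_n$ of $\Z_q$ with $|E(V_1,\dots,V_n)|<\epsilon q$. Sparseness is unaffected by \emph{relabelling}, that is, by permuting the indices and exchanging $a_i$ with $b_i$ for some of them.

\begin{proposition}\label{reduction}
If every expression with $l$ products is sparse, then Theorem~\ref{main} holds for this $l$.
\end{proposition}

\begin{proof}
Let $\cE_n$ be the finite set of expressions with $l$ products, $k$ single letters and all indices at most $n$. For a transversal $V$, put
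\[
S_n(V)=\bigcup_{E\in\cE_n}E(V,\dots,V),\qquad S_0(V)=\emptyset.
\]
If $A$ is the set of all coordinates of the pairs in $V$, then $A-A=\Z_q$ and $lA^2+kA=S_N(V)$, where $N=2l+k$. Put $\delta=\epsilon/(N+1)$. It suffices to find, for each $n$, a product $q$ of distinct primes from $\cP$ and a transversal $V$ of $\Z_q$ with $|S_n(V)|\le n\delta q$. We use induction, starting with $q=1$ for $n=0$.

Suppose that $q$ and $V$ work for $n-1$. For each $E\in\cE_n$ and each tuple $\xi=(\xi_1,\dots,\xi_n)$ of distinct elements of $\Z_q$, sparseness gives a modulus $r=r(E,\xi)$ and transversals $W_1,\dots,W_n$ of $\Z_r$ such that
\begin{equation}\label{piece}
|E(W_1,\dots,W_n)|<\frac{\delta r}{|\cE_n|\,q^n}.
\end{equation}
Before each choice we delete from $\cP$ the primes already used, so that $q$ and all these moduli are pairwise coprime. Let $q'$ be their product. Define a transversal $V'$ of $\Z_{q'}$ by specifying its pair with difference $x$ as follows.
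\begin{itemize}
\item Modulo $q$, it is the pair of $V$ with difference $x$.
\item Modulo $r(E,\xi)$, it is the pair of $W_i$ with difference $x$ if $x\equiv\xi_i\pmod q$, and it is $(0,x)$ if there is no such $i$.
\end{itemize}

Evaluate $E\in\cE_n$ at pairs of $V'$ with differences $x_1,\dots,x_n$. If two of the $x_i$ agree modulo $q$, then so do the corresponding pairs, and the value modulo $q$ lies in $S_{n-1}(V)$. Otherwise the $x_i$ reduce modulo $q$ to one of the tuples $\xi$, and the value modulo $r(E,\xi)$ lies in the set in~\eqref{piece}. Summing over $E$ and $\xi$ gives $|S_n(V')|\le(n-1)\delta q'+\delta q'$.
\end{proof}

\noindent\textbf{Notation.} We write $\|\gamma\|$ for the distance from a real number $\gamma$ to the nearest integer. If $q\theta\in\Z$ and $v\in\Z_q$, then $\theta v$ is well defined modulo $1$. For $v\in\Z_p$ we put $\|v\|_p=\|v/p\|$.

\section{Sets $A$ with small $A^2+kA$}

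A product is \emph{mixed} if its two letters have different indices. An expression is \emph{triangular} if, in each mixed product, the letter with the smaller index is an $a$. Any expression with at most one product is triangular after relabelling, so the next result already gives the case $l=1$.

\begin{proposition}\label{triangular}
Every triangular expression is sparse.
\end{proposition}

The terms involving only one index will be controlled by the following lemma, an elementary substitute for \cite[Lemma 5.2]{Mil}.

\begin{lemma}\label{steer}
Let $F(a,b)$ be a polynomial of degree $d\in\{1,2\}$ with non-negative integer coefficients, and let $D\in\mathbb{N}$ and $\delta>0$. If the prime $p$ is large enough in terms of $F,D,\delta$, then for all $x\in\Z$ and $\gamma\in\mathbb{R}$, every residue class modulo $D$ contains an integer $t\in[0,2p)$ with
\[
\|F(t,t+x)/p+\gamma\|\le\delta.
\]
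\end{lemma}

\begin{proof}
As a polynomial in $t$, $F(t,t+x)$ has degree $d$ and a leading coefficient $c\ge1$ that does not depend on $x$. Completing the square if $d=2$, we have
\[
F(t,t+x)\equiv c(t-u)^d+v\pmod p
\]
for some integers $u\in[0,p)$ and $v$. On the real interval $J=[u,u+p^{1/d}]\subset[0,2p)$, the function $g(t)=c(t-u)^d/p$ rises from $0$ to $c$, with derivative at most $2c/\sqrt p$. So $g(t_0)+v/p+\gamma$ is an integer for some real $t_0\in J$. Take $t\in J$ in the given class with $|t-t_0|\le D$. Then $|g(t)-g(t_0)|\le 2cD/\sqrt p\le\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{triangular}]
Write the expression as
\[
E=\sum_{i}F_i(a_i,b_i)+\sum_{j<i}a_jL_{ji}(a_i,b_i),
\]
where the $L_{ji}$ are linear forms, each $F_i$ is zero or of degree $1$ or $2$, and all coefficients are non-negative integers. Fix an integer $s>(2n^2+1)/\epsilon$. Choose primes $s<p_1<\dots<p_n$ from $\cP$, each large enough in terms of $E$, $s$ and the previous ones, and put
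\[
q=p_1\cdots p_n,\qquad\theta_j=\frac1{p_1}+\dots+\frac1{p_j},\qquad\theta=\theta_n.
\]
For $t\in\Z$, let $[t]_j\in\Z_q$ be congruent to $t$ modulo $p_1\cdots p_j$ and to $0$ modulo $p_{j+1}\cdots p_n$. Thus
\begin{equation}\label{integer}
\theta\,[t]_j\,w\equiv t\,\theta_jw\pmod1\qquad\text{for all }w\in\Z_q.
\end{equation}

We claim that for each index $i$ and each $x\in\Z_q$ there is a multiple $t$ of $s$ in $[0,2p_i)$ such that the pair $(a,b)=([t]_i,[t]_i+x)$ satisfies
\begin{align}
\|s\theta_jL_{ji}(a,b)\|&\le1/p_j\qquad\text{for all }j<i,\label{mixed}\\
\|\theta F_i(a,b)\|&\le1/s.\label{pure}
\end{align}
Regard $x$ as an integer. We first prescribe $t$ modulo $p_1,\dots,p_{i-1}$, in this order. Once $t$ is fixed modulo $p_1\cdots p_{j-1}$, the quantity $s\theta_jL_{ji}(a,b)$ is, modulo $1$, a constant plus $sL_{ji}(t,t+x)/p_j$. If $L_{ji}\neq0$, then $0<sL_{ji}(1,1)<p_j$, so this fraction runs through all multiples of $1/p_j$ as $t$ varies modulo $p_j$. Hence some residue of $t$ modulo $p_j$ gives~\eqref{mixed} for this $j$. If $L_{ji}=0$, any residue will do.

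Together with $s\mid t$, these choices confine $t$ to a class modulo $D=sp_1\cdots p_{i-1}$. On this class, $\theta F_i(a,b)$ is a constant plus $F_i(t,t+x)/p_i$ modulo $1$. So Lemma~\ref{steer} supplies $t$ satisfying~\eqref{pure}; if $F_i=0$, we take any $t\in[0,D)$ in the class. This proves the claim.

Let $V_i$ consist of one such pair for each $x$, and take any $(a_i,b_i)\in V_i$ for $1\le i\le n$. Each $a_j$ equals $[t]_j$ for some $t$ such that $t/s$ is an integer in $[0,2p_j/s)$. By~\eqref{integer} and~\eqref{mixed}, for $j<i$ we have
\[
\|\theta a_jL_{ji}(a_i,b_i)\|\le\frac ts\,\|s\theta_jL_{ji}(a_i,b_i)\|\le\frac2s.
\]
Adding these bounds and~\eqref{pure} gives $\|\theta E\|\le n^2/s$. Since $\theta$ has denominator exactly $q$, the map $v\mapsto\theta v$ is a bijection from $\Z_q$ to the multiples of $1/q$ modulo $1$. Therefore $E$ takes at most $2n^2q/s+1<\epsilon q$ values.
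\end{proof}

\section{Sets $A$ with small $2A^2+kA$}

Call an expression \emph{exceptional} if, after relabelling, its quadratic part is
\[
a_1b_2+a_2b_1+a_1a_3.
\]
This requires three products, so the following proposition gives the case $l=2$.

\begin{proposition}\label{cycles}
Every expression $E$ that is not exceptional is sparse.
\end{proposition}

\begin{proof}
We try to make $E$ triangular. Start with the set $I$ of all indices. If some $i\in I$ has a letter that occurs in no mixed product with both indices in $I$, name that letter $b_i$ and remove $i$ from $I$. Repeat this for as long as possible. If $I$ becomes empty, then numbering the indices in order of removal makes $E$ triangular, and Proposition~\ref{triangular} applies.

Otherwise $r\ge1$ indices remain, say $1,\dots,r$, and all their $2r$ letters occur in mixed products within $I$. As there are at most three products, $r$ is $2$ or $3$.

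\medskip
\noindent\textbf{Three indices remain.} Each of the six letters occurs in exactly one product, so the products form a triangle on the indices. After relabelling they are $a_1b_2+a_2b_3+a_3b_1$.

\medskip
\noindent\textbf{Two indices remain.} The mixed products within $I$ form a bipartite graph between $\{a_1,b_1\}$ and $\{a_2,b_2\}$ with no isolated vertex. Such a graph has two disjoint edges, which we relabel as $a_1b_2+a_2b_1$. The relabellings that preserve this sum are transitive on its four letters. So if a third product contains one of these letters, we may take it to be $a_1w$. Since $E$ is not exceptional, $w$ is then also one of the four letters.

\medskip
In both cases $E=E'+E''$, where $E''$ involves only indices greater than $r$ and has at most one product, while
\[
E'=\sum_{i=1}^ra_ib_{i+1}+\eta\,a_1w+\sum_{i=1}^r(\lambda_ia_i+\mu_ib_i).
\]
Here indices are read modulo $r$, $\eta\in\{0,1\}$, and $w$ is a letter with index at most $r$. By Proposition~\ref{triangular}, we can choose an odd $q$, composed of distinct primes from $\cP$, and transversals for the indices greater than $r$, so that $E''$ takes fewer than $\epsilon q$ values.

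For $i\le r$, take $V_i=\{c_i\}\times\Z_q$. Then $E'$ is an affine function of $b_1,\dots,b_r$, in which the coefficient of $b_{i+1}$ is $c_i+\mu_{i+1}$, plus $\eta c_1$ if $w=b_{i+1}$. As $q$ is odd, we can choose $c_1$ to make the coefficient of $b_2$ vanish. We then choose the other $c_i$ to make the remaining coefficients vanish. Now $E'$ is constant, so $E$ takes fewer than $\epsilon q$ values.
\end{proof}

\section{Sets $A$ with small $3A^2+kA$}

Only the exceptional expressions are left.

\begin{proposition}\label{exceptional}
Every exceptional expression is sparse.
\end{proposition}

\begin{proof}
Let
\[
E=a_1b_2+a_2b_1+a_1a_3+\sum_i(\lambda_ia_i+\mu_ib_i).
\]
It is enough to find, for each sufficiently large prime $p$, transversals of $\Z_p$ on which $E$ misses at least $p/2000$ values. Indeed, taking their products over $M$ primes from $\cP$ gives an image of density at most $(1-1/2000)^M$, which tends to zero.

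We first remove most of the linear part. For each $i\ge4$ with $\lambda_i+\mu_i>0$, the line $\lambda_ia+\mu_ib=0$ is a transversal, and we take it as $V_i$. So these indices contribute nothing. Next, up to an additive constant, the rest of $E$ is
\[
(a_1+\mu_2)(b_2+\lambda_1)+(a_2+\mu_1)(b_1+\lambda_2)+a_1a_3+\lambda_3a_3+\mu_3b_3.
\]
Translates of transversals are transversals, so we may rename the four brackets $a_1,b_2,a_2,b_1$. Substituting $b_1=a_1+x$, $b_2=a_2+y$ and $b_3=a_3+z$, we are left with
\[
G=a_2(2a_1+x)+a_1y+(a_1+\nu)a_3+\mu_3z,\qquad\text{where }\nu=\lambda_3+\mu_3-\mu_2.
\]
We must choose $a_1,a_2,a_3$ as functions of $x,y,z$ respectively. Put $m=\lceil\sqrt p\rceil$ and
\[
c_0=m-\nu,\qquad c_1=m-\nu+4^{-1}\qquad\text{in }\Z_p.
\]

\medskip
\noindent\textbf{Choice of $a_1$.} We have $\|2c_1-2c_0\|_p=\|2^{-1}\|_p=(p-1)/(2p)\ge2/5$. So for each $x$ we can choose $a_1\in\{c_0,c_1\}$ with
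\begin{equation}\label{one}
\|2a_1+x\|_p\ge1/5.
\end{equation}

\noindent\textbf{Choice of $a_2$.} Given $y$, cut $(\mathbb{R}/\Z)^2$ into $100$ squares of side $1/10$. Two of the points $(hc_0y/p,\,hc_1y/p)$ with $0\le h\le100$ lie in the same square. Subtracting, we find an integer $h\in[1,100]$, depending only on $y$, such that
\begin{equation}\label{two}
\|ha_1y\|_p\le1/10\qquad\text{for both values of }a_1.
\end{equation}
We set $a_2=h^{-1}$.

\medskip
\noindent\textbf{Choice of $a_3$.} Since $4m^2\ge p$, for each $z$ there is an integer $t\in[0,m]$ with $\|4mt+\mu_3z\|_p\le2m/p$. We set $a_3=4t$. Then $(a_1+\nu)a_3$ is $4mt$ or $4mt+t$, so
\begin{equation}\label{three}
\|(a_1+\nu)a_3+\mu_3z\|_p\le3m/p\qquad\text{for both values of }a_1.
\end{equation}

Now take any $x,y,z$, and let $h$ be the integer chosen for $y$. Then
\[
hG=(2a_1+x)+ha_1y+h\bigl((a_1+\nu)a_3+\mu_3z\bigr).
\]
By~\eqref{one}, \eqref{two} and~\eqref{three}, when $p$ is large we have
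\[
100\,\|G\|_p\ge\|hG\|_p\ge\frac15-\frac1{10}-\frac{300m}p\ge\frac1{20}.
\]
Hence $G$ misses every residue $v$ with $0\le v<p/2000$, as required.
\end{proof}

By Propositions~\ref{cycles} and~\ref{exceptional}, all expressions are sparse. Theorem~\ref{main} now follows from Proposition~\ref{reduction}.

\section{Concluding remarks}

The proofs of Propositions~\ref{reduction} and~\ref{triangular} work for any number of products. The hypothesis $l\le3$ enters only in Section 5, where it limits the ways in which an expression can fail to be triangular. With four products there are new possibilities, such as $a_1b_2+a_2b_1+a_1b_3+a_3b_1$, and we have not treated these.

\begin{question}
Does Theorem~\ref{main} hold for $l=4$?
\end{question}

Mili\'cevi\'c \cite[Conjecture 1.8]{Mil} expects the theorem to fail eventually: for some absolute $l$, the equality $A-A=\Z_q$ should force $lA^2+lA=\Z_q$. Our argument does not address this conjecture.

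\end{document}
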